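# On Bitcoin and the Second Balloon: Dominant-Strategy Propagation in Every Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bitcoin miner that relays a transaction creates competitors for its fee, and a miner that is paid for relaying can collect the payment under many names. Babaioff, Dobzinski, Oren and Zohar resolved this tension on complete trees of identical miners, using iterated elimination of dominated strategies. They left general networks and unequal processing power open, and they proved that schemes based on the winner's relay chain cannot achieve dominant strategies.

We overcome all three obstacles by letting the scheme read the solutions found after the winning one. We pay for every solution whose finder lies upstream of all earlier finders. On every network, with any processing powers and only two seeds, relaying at once and without clones is then a dominant strategy, for every realization of the mining process. For identical miners on any connected undirected network, two random seeds give an expected payment of at most $3+4\varepsilon$ fees, where $\varepsilon>0$ is arbitrarily small.

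The scheme is optimal node by node: up to a factor $1+\varepsilon$, no scheme that makes honesty even a Nash equilibrium on all networks pays any node less. The additional solutions are necessary, since without them the payment must be exponential.

## 1 Introduction

The DARPA Network Challenge of 2009 asked teams to locate ten red balloons, and the winning team rewarded the chain of recruiters behind each find [9]. The theory that grew out of the challenge mostly studies a single balloon. One participant succeeds, and the designer decides how to reward that participant's chain.

Babaioff, Dobzinski, Oren and Zohar [1] showed that Bitcoin faces this design problem. A transaction's fee goes to the first miner that authorizes it, so informed miners prefer to keep it secret. Relay rewards can reverse this preference, but they invite miners to insert clones of themselves into the chain. The scheme of [1] works on forests of complete $d$-ary trees with $d\ge3$ and equal processing powers. It uses 15 seeds and pays at most three fees in expectation. That paper asks for schemes for other networks and for unequal powers. It also names dominant strategies as the ideal guarantee, and proves that they are out of reach for its class of schemes.

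Our starting point is that mining does not stop when the first solution is found. Suppose that Bob tells Carol about a transaction, and Carol authorizes it. Bob then finds a solution of his own, before anyone who learned of the transaction independently of him. Had Bob kept quiet, he could have won, so we pay him as well. Informing Carol now costs him nothing, and a small bonus makes it profitable. Clones do not help him, because each payment requires a solution.

### The Model

**The network.** The network is a finite directed graph on $n$ nodes, with a positive latency on each edge. We write $\operatorname{dist}$ for the resulting distance. Node $v$ has processing power $w_v>0$, and $W=\sum_v w_v$. At time 0 the buyer signs the transaction over to one identity of each node in a set $S$ of *seeds*. We assume that $|S|\ge2$ and that every node is reachable from $S$.

As in [1], each copy of the transaction carries a signed *chain* of identities that starts at a seed. A node may append any number of its own identities (clones) to a chain it holds. It relays the chain by appending the recipient's identity. Identities cannot be removed. Node $v$ is *aware* from the time $\tau_v$ at which it receives its first chain. Simultaneous arrivals are ranked by a fixed order on the edges.

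**Mining.** Mining begins at time $T_0\ge0$. The *lucky moments* of the nodes form independent Poisson processes on $[T_0,\infty)$ with rates $w_v$. At each lucky moment, an aware node obtains one *solution*, for a chain of its choice that ends in one of its own identities. That identity is the *solver*. Solutions are published in a common list, and the first one authorizes the transaction.

A *reward scheme* maps the list of published chains to nonnegative rewards. It may be randomized and may distinguish between seeds, but it is otherwise unaffected by renaming identities. As in [1], it must pay the first solver at least the fee, which is normalized to 1. A node's utility is the expected total reward of its identities.

**Strategies.** An *honest* node immediately relays its first chain on all outgoing edges, creates no clones, mines on that chain, and publishes solutions at once.

A strategy is *regular* if it builds only on the first chain received, publishes solutions at once, and relays once along each outgoing edge after a delay in $[0,\infty]$ that is fixed in advance. Infinite delay means withholding. Cloning is unrestricted: it may differ between neighbors and between solutions, and it may depend on everything the node has seen.

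Honesty is *dominant* if, whenever the other nodes use regular strategies, no strategy at all gives a node higher utility. The deviating node may therefore hoard solutions, use several chains, or relay only after it sees who won. Honesty is *surely dominant* if this comparison holds for every realization of the lucky moments, which we take to be distinct.

The strategies in the impossibility proof of [1] are regular, so it is the additional solutions that let us get around that result. Some restriction on the other nodes is unavoidable in general graphs (Proposition 3.4). On forests we also treat the full strategy space of [1], in which relaying may depend on the chain (Proposition 2.8).

**Payments.** When we compute payments we follow [1] and assume that honest distribution ends before mining begins, that is, $T_0>\max_v\operatorname{dist}(S,v)$. We call this *standard timing*. Under honest play, the edges that deliver first chains form a shortest-path forest rooted at the seeds. Let $o_v$ be the total power **outside** the subtree of $v$ in this forest.

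### Our Results

Our main construction is the *Upstream scheme*. It has one parameter $\varepsilon$ and knows nothing about the network.

**Theorem.** *In the Upstream scheme, honesty is surely dominant on every network and for all processing powers. If $\varepsilon>0$, every equilibrium in regular strategies informs every node.*

The scheme is also cheap.

**Theorem.** *Suppose that the powers are equal and $\varepsilon\le 1$. The expected payment is $1+O(\log n/n)$ on the forests of [1]. It is at most $3+4\varepsilon$ on every connected undirected network with two random seeds. It is $O(\log n)$ on every directed network with any seeds.*

For arbitrary powers we determine the exact cost of propagation.

**Theorem.** *Among schemes that make honesty a Nash equilibrium on all networks, the least possible expected reward of node $v$ is $w_v/o_v$. If relaying can be forbidden once mining begins, it is $\ln(1+w_v/o_v)$. In each case one dominant-strategy scheme attains the minimum for all nodes of all networks.*

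The second scheme, the *Harmonic scheme*, can be truncated so that for equal powers it never pays more than $(1+o(1))\ln n$, which is optimal. Finally, we show that on a constant number of disjoint paths, any scheme that sees only the authorizing chain must pay $e^{\Omega(n)}$.

### Related Work

Ersoy et al. [5] study single-chain schemes on general networks. They prove an impossibility result for networks with cut vertices. For 2-connected networks they propose a fee-sharing rule and analyze it one relay decision at a time. Chen and Li [2] let each relay choose its own cut. They obtain iterated elimination results on complete trees, and a Nash equilibrium on graphs in which every node has three "good friends". Neither work obtains dominant strategies.

Zheng et al. [12] obtain dominant-strategy propagation with Sybil resistance on general graphs. Their sponsor observes the whole invitation graph and every contribution, and owes no minimum prize to a winner. Our schemes see only the chains of solutions, and the minimum prize is what makes withholding attractive.

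Several of our ingredients have precedents. Using differences of a convex function of subtree weights to deter clones is the idea behind the Pachira lottery tree of Douceur and Moscibroda [4]. Lv and Moscibroda [7] study rewards that depend only on a node's contribution and the total contribution of its descendants. Our honest rewards have this form. Shielding a player from the effect of its own action is in the spirit of Groves [6]. Rewarding additional proofs of work is familiar from consensus protocols [8, 10]. The cloning inequality in Theorem 3.2 is of a kind that is standard for rewards along a path [3, 5, 11].

### Future Research

We assume, as does [1], that messages are free and that every node mines. It remains open to find optimal schemes that cover bandwidth costs or strictly motivate relays with no processing power. A mining pool can be treated as a single node, but nodes may gain by forming one, and we do not study that incentive.

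## 2 New Reward Schemes

We first describe the two schemes and state their guarantees. The proofs follow in Sections 2.3–2.5. Throughout, a chain counts as a prefix of itself.

### 2.1 The Basic Construction: The Upstream Scheme

Fix $\varepsilon\ge0$. The Upstream scheme has three rules.

1. The first solution earns $1$.
2. A later solution earns $1+\varepsilon$ if its chain is a prefix of the chains of all earlier solutions.
3. Consider the earliest solution whose chain differs from the first solution's chain. If it extends that chain, the first solver receives a bonus of $\varepsilon$.

Once chains from two different seeds have appeared, nothing more is paid and the scheme stops.

**Theorem 2.1.** *In the Upstream scheme, honesty is surely dominant for every network and every $T_0$.*

*Moreover, let $\varepsilon>0$ and fix regular strategies for the nodes other than $v$. Suppose that a regular deviation of $v$ from honesty changes the awareness time of some node $u$ from $\tau_u$ to $\tau'_u>\max(\tau_u,T_0)$. Then the deviation strictly lowers the utility of $v$.*

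**Corollary 2.2.** *Let $\varepsilon>0$. In every Nash or coarse correlated equilibrium of the game with regular strategies, all nodes become aware almost surely. If $T_0=0$, then almost surely $\tau_u=\operatorname{dist}(S,u)$ for every $u$.*

*Proof.* A node's gain from switching to honesty is nonnegative in every profile. In equilibrium its expectation is at most zero, so it vanishes almost surely.

If some node stays unaware, there is an edge $(v,u)$ with $v$ aware and $u$ unaware. Then $v$ has a strictly positive gain.

Now let $T_0=0$, and suppose that some node has $\tau_u>\operatorname{dist}(S,u)$. Choose such a $u$ closest to $S$. Its predecessor $v$ on a shortest path is aware on time, so honesty by $v$ would inform $u$ earlier. Again $v$ has a strictly positive gain. ∎

To state the payment bounds, let $\sigma$ be the total power of the seeds after a most powerful one is removed. Thus $o_v\ge\sigma$ for all $v$. Put
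$$\rho=\frac{w_{\max}}{w_{\min}},\qquad \Lambda=\sum_v\frac{w_v}{o_v}-1 .$$
The *route* of a node is its path from a seed in the honest forest. A network is *undirected* if every edge has a reverse edge of the same latency. *Random seeds* are $t\ge2$ independent draws proportional to power, redrawn if they all coincide. The miners of recent blocks provide such draws.

**Theorem 2.3.** *Under honest play and standard timing, node $v$ receives at most $(1+\varepsilon)w_v/o_v$ in expectation, with equality if $\varepsilon=0$. The expected total payment is at most $1+(1+2\varepsilon)\Lambda$. Furthermore:*

1. *If every tree of the forest has power at most $\alpha W$, where $\alpha<1$, and every route has power at most $\mu W$, then $\Lambda\le\mu/(1-\alpha)$. The scheme then reads at most $1+1/(1-\alpha)$ solutions in expectation.*
2. *On every network, $\Lambda\le w_{\max}/\sigma+\ln(W/\sigma)$.*
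3. *On every connected undirected network with random seeds, $\mathbb E\,\Lambda\le1+\rho$.*

On $t\ge2$ identical complete trees of height $H$ with equal powers, we have $\alpha=1/t$ and $\mu=H/n$. The scheme reads at most three solutions on average and pays at most $1+(2+4\varepsilon)H/n$. Part 3 with $\rho=1$ gives the bound $3+4\varepsilon$. In particular it covers the random regular graphs asked about in [1].

### 2.2 A Cheaper Construction: The Harmonic Scheme

The Upstream scheme withstands nodes that relay after mining has begun. In the model of [1] this is impossible, because the distribution phase ends first. We say that there is a *relay deadline* if chains that arrive at or after $T_0>0$ are void. With a deadline, we can pay less and bound the payment in the worst case.

The Harmonic scheme has prizes
$$c_1=1,\qquad c_k=\frac{1+\varepsilon}{k}\quad(2\le k\le K).$$
If one of the first $k$ chains is a prefix of all of them, its solver receives $c_k$. Otherwise prize $k$ is not paid.

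**Theorem 2.4.** *Assume a relay deadline. Let either*

- *$K=\infty$ and $\varepsilon\ge0$, or*
- *$K=\lceil4R\ln(2R/\varepsilon)\rceil$, where $0<\varepsilon\le1$ and $R\ge\max(2,W/\sigma)$.*

*Then honesty is dominant in the Harmonic scheme. If $\varepsilon>0$, a deviation that leaves fewer nodes aware is strictly worse. The total payment never exceeds $1+(1+\varepsilon)\ln K$.*

*Under honest play and standard timing, node $v$ receives at most $(1+\varepsilon)\ln(1+w_v/o_v)$ in expectation, with equality if $K=\infty$ and $\varepsilon=0$. On a connected undirected network with random seeds, the expected total is at most $1+(1+\varepsilon)(1+\ln(1+\rho))$.*

Taking $\varepsilon=1/\ln R$ gives a worst-case payment of $\ln R+O(\ln\ln R)$. For equal powers one can take $R=n$.

### 2.3 Proof of Theorem 2.1

Fix a node $v$, regular strategies for the other nodes, and the lucky moments. We compare the *honest run*, in which $v$ is honest, with a *deviating run*, in which $v$ behaves arbitrarily. Primes refer to the deviating run.

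An *outsider* is a node that becomes aware in the honest run through a chain containing no identity of $v$. Every seed other than $v$ is an outsider.

**Lemma 2.5.** *Every node $u$ has $\tau'_u\ge\tau_u$. If $u$ is an outsider, then $\tau'_u=\tau_u$, and its first chain in the deviating run contains no identity of $v$.*

*Proof.* Give each edge a length equal to its latency plus its delay, where the edges leaving $v$ have delay zero. Then $\tau_u$ is the distance from $S$ to $u$ under these lengths. In the deviating run, a message arrives no earlier than its sender's awareness time plus the length of the edge. Hence $\tau'_u\ge\tau_u$. It also follows that no edge delivers a message earlier than it does in the honest run.

We prove the second claim by induction on $\tau_u$. It is clear for seeds. Otherwise, let $p$ be the node from which the outsider $u$ first hears in the honest run. Then $p$ is an outsider and $\tau_p<\tau_u$. By induction, its message in the deviating run is free of identities of $v$ and again arrives at time $\tau_u$. No competing message has become earlier, so this message is still the first. ∎

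If $v$ is never aware in the honest run, it earns nothing in either run. So assume that $\tau_v<\infty$.

Let $\theta$ be the first lucky moment of an outsider that is already aware. By the lemma, both runs publish at time $\theta$ a chain containing no identity of $v$. Call this the *blocking solution*. No solution of $v$ listed after it earns anything.

Let $J$ be the number of lucky moments of $v$ in $[\tau_v,\theta)$. Let $E$ be the statement that some node other than $v$ publishes before $\theta$ in the honest run, and define $E'$ likewise for the deviating run. Since $\tau'_u\ge\tau_u$ for all $u$, the statement $E'$ implies $E$.

**The honest reward.** Every solution published by another node before $\theta$ properly extends the chain of $v$. So all $J$ solutions of $v$ are paid. If another node publishes first, each of them earns $1+\varepsilon$. If $v$ publishes first, then its first solution earns 1, its other solutions earn $1+\varepsilon$, and it receives the bonus exactly when $E$ holds. In all cases its reward is
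$$(1+\varepsilon)J-\varepsilon\cdot\mathbf 1[J\ge1\text{ and not }E].\tag{1}$$

**The deviating reward.** We claim that this is at most
$$(1+\varepsilon)J-\varepsilon\cdot\mathbf 1[J\ge1\text{ and not }E'].\tag{2}$$
At most $J$ solutions of $v$ precede the blocking solution. Each earns at most $1+\varepsilon$, including the bonus. This proves (2) unless $J\ge1$ and $E'$ fails.

In the remaining case, all solutions that precede the blocking solution belong to $v$. If there are none, $v$ earns nothing. Otherwise there are two possibilities.

*Case I: $v$ does not receive the bonus.* Its first solution earns only 1, so its total is at most $(1+\varepsilon)J-\varepsilon$.

*Case II: $v$ receives the bonus.* The earliest chain that differs from the first chain properly extends it. The blocking chain differs from the first chain and does not extend it. So the extending solution precedes the blocking solution and belongs to $v$. It earns nothing, because it is not a prefix of the first chain. The total is at most $(1+\varepsilon)(J-1)$.

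This proves (2). Since $E'$ implies $E$, expression (2) is at most expression (1). Honesty is therefore surely dominant.

**Strictness.** When all strategies are regular, awareness times are deterministic and $\tau'_v=\tau_v$. Let $u$ be as in the theorem. Then $u\ne v$, and by Lemma 2.5 it is not an outsider, so $\tau_v<\tau_u$.

With positive probability, the first three lucky moments in the network lie between $\max(\tau_u,T_0)$ and $\tau'_u$, and belong to $v$, to $u$, and to a seed other than $v$, in this order. On this event (1) equals $1+\varepsilon$ and (2) equals 1. Expected rewards are finite because $J$ has a geometric tail. So the deviation strictly lowers the utility of $v$. ∎

### 2.4 Proof of Theorem 2.3

#### 2.4.1 The Proof Framework

Under standard timing, the solvers are independent draws proportional to power. The number $J$ of solutions of $v$ before the first solution from outside its subtree has mean $w_v/o_v$. The bound on the reward of $v$ follows from (1).

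Summing over $v$, the expected number of paid solutions after the first is
$$\Lambda=\sum_v\Bigl(\frac{w_v}{o_v}-\frac{w_v}{W}\Bigr)=\sum_v\frac{W-o_v}{W}\cdot\frac{w_v}{o_v}.\tag{3}$$
Let $D_v=W-o_v-w_v$ be the power of the proper descendants of $v$. The bonus is paid with probability
$$\sum_v\frac{w_v}{W}\cdot\frac{D_v}{o_v+D_v}\le\Lambda.$$
So the expected total is at most $1+(1+2\varepsilon)\Lambda$.

Let $x$ be a node drawn in proportion to power. Then $(W-o_v)/W$ is the probability that $v$ lies on the route of $x$, and (3) becomes
$$\Lambda=\mathbb E_x\sum_{v\in\operatorname{route}(x)}\frac{w_v}{o_v}.\tag{4}$$

In Part 1 we have $o_v\ge(1-\alpha)W$, so (4) gives $\Lambda\le\mu/(1-\alpha)$. Each solution after the first comes from a different tree than the first with probability at least $1-\alpha$. This bounds the number of solutions read.

For the other parts, write the route of $x$ as $v_1,\dots,v_m$. Abbreviate $w_j=w_{v_j}$ and $o_j=o_{v_j}$, and set $o_{m+1}=W$. Then $o_1\ge\sigma$ and $o_{j+1}\ge o_j+w_j$. Define
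$$\Gamma(x)=\sum_{j=1}^m\frac{w_j}{o_{j+1}}.$$

**Lemma 2.6.** *We have $\Gamma(x)\le\ln(W/\sigma)$. For both $f(y)=y$ and $f(y)=\ln(1+y)$,*
$$\sum_{j=1}^m f(w_j/o_j)\le f(w_{\max}/\sigma)+\Gamma(x).$$

*Proof.* The first claim follows by summing $w_j/o_{j+1}\le1-o_j/o_{j+1}\le\ln(o_{j+1}/o_j)$.

For either choice of $f$, the difference $f(w/o_j)-f(w/o_{j+1})$ is increasing in $w$. Also $f(y)\le y$. Hence
$$f(w_j/o_j)\le f(w_{\max}/o_j)-f(w_{\max}/o_{j+1})+w_j/o_{j+1},$$
and the sum telescopes. ∎

The main step is to show that random seeds replace the logarithm by a constant.

**Lemma 2.7.** *On a connected undirected network with random seeds, $\mathbb E\,\Gamma(x)\le1$ for every node $x$.*

Parts 2 and 3 follow from (4) and these two lemmas, with $f(y)=y$ and $\sigma\ge w_{\min}$.

#### 2.4.2 Proof of Lemma 2.7

Fix $x$. Let $P(s)$ be the route of $x$ when $s$ alone starts the distribution.

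**Step 1: routes are consistent.** We claim that if $v$ lies on the route of $x$ from any nonempty set $S$, then the part of that route from $v$ to $x$ is $P(v)$.

Let $z\ne v$ be on that part, so that $\operatorname{dist}(S,z)=\operatorname{dist}(S,v)+\operatorname{dist}(v,z)$. The route enters $z$ by the highest-ranked edge that ends a shortest path from $S$ to $z$. This edge also ends a shortest path from $v$ to $z$. Conversely, every edge that ends a shortest path from $v$ to $z$ ends one from $S$. So the same edge is chosen when $v$ starts alone. Walking backward from $x$ proves the claim.

Define $B_v=\{s:v\in P(s)\}$, and let $b_v$ be the total power of $B_v$. This set does not depend on the seeds. Node $v$ lies on the route of $x$ exactly when that route starts in $B_v$.

**Step 2: $o_{j+1}\ge b_{v_j}$.** For $j=m$ both sides equal $W$. Let $j<m$, let $\ell$ be the latency of the edge $(v_j,v_{j+1})$, and take $u\in B_{v_j}$.

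By Step 1, the shortest path $P(u)$ uses this edge. So $\operatorname{dist}(u,v_{j+1})=\operatorname{dist}(u,v_j)+\ell$. If $u$ were in the subtree of $v_{j+1}$, symmetry of distances would give
$$\operatorname{dist}(S,u)=\operatorname{dist}(S,v_j)+\ell+\operatorname{dist}(v_{j+1},u)=\operatorname{dist}(S,v_j)+\operatorname{dist}(v_j,u)+2\ell .$$
This contradicts the triangle inequality. So all of $B_{v_j}$ lies outside that subtree.

**Step 3: nearer nodes are likelier origins.** Let $q_s$ be the probability that the route of $x$ starts at $s$. We claim that $q_s/w_s\le q_v/w_v$ for all $s\in B_v$. We may assume $s\ne v$, so that $s$ is strictly farther from $x$ than $v$ is.

Let $g$ be the fraction of the power that is strictly farther from $x$ than $v$. Let $\kappa$ be the probability that $t$ independent draws do not all coincide.

For the route to start at $s$, some draw must equal $s$ and all other draws must be farther than $v$. For it to start at $v$, it suffices that one draw equals $v$ and all others are farther than $v$. Thus
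$$q_s\le\frac{t\,w_s\,g^{t-1}}{\kappa W},\qquad q_v\ge\frac{t\,w_v\,g^{t-1}}{\kappa W},$$
which proves the claim.

Summing over $s\in B_v$, node $v$ is on the route of $x$ with probability at most $q_vb_v/w_v$. By Step 2,
$$\mathbb E\,\Gamma(x)\le\sum_v\frac{q_vb_v}{w_v}\cdot\frac{w_v}{b_v}=1.$$
This proves the lemma and Theorem 2.3. ∎

### 2.5 Proof of Theorem 2.4

The worst-case bound follows from $\sum_{k=2}^K1/k\le\ln K$. For the incentives, put
$$\pi(y)=\sum_{k\le K}c_ky^k,\qquad \psi(y)=(1-y)\pi'(y)=1+\varepsilon y-(1+\varepsilon)y^K,$$
where $0\le y<1$ and the last term is absent if $K=\infty$.

For $K=\infty$, the function $\psi$ is positive and nondecreasing, and it is strictly increasing if $\varepsilon>0$.

For finite $K$, we show that $\psi$ is positive and strictly increasing on $[0,1-1/R]$. Let $\gamma=2R/\varepsilon\ge4$. Then $K-1\ge3R\ln\gamma$ and $K\le5R\ln\gamma\le2R\gamma=\varepsilon\gamma^2$. On this interval, therefore,
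$$Ky^{K-1}\le\varepsilon\gamma^2\cdot\gamma^{-3}\le\varepsilon/4.$$
So $\psi'(y)\ge\varepsilon/2$, while $\psi(0)=1$.

Now fix a node $v$ of power $w$ and regular strategies for the others. Because of the deadline, the outcome of the distribution is independent of the lucky moments. Condition on this outcome, and assume that $v$ is aware. Let $M$ be the total aware power. Call an aware node *external* if its first chain contains no identity of $v$, and let $o$ be the total external power.

Consider the lucky moments of the aware nodes in order. Say that $v$ *leads at $k$* if none of the first $k$ is external and at least one belongs to $v$. This has probability
$$\Bigl(1-\frac oM\Bigr)^k-\Bigl(1-\frac{o+w}M\Bigr)^k.$$

An honest $v$ wins prize $k$ whenever it leads at $k$. Conversely, suppose that $v$ wins prize $k$ using any strategy. The first $k$ published solutions all contain an identity of $v$, so all were found before the first external moment. One of them belongs to $v$. That solution is listed after every solution found before the first lucky moment of $v$, so there are at most $k-1$ of those. Hence $v$ leads at $k$.

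The expected reward of $v$ is therefore at most
$$\pi\Bigl(1-\frac oM\Bigr)-\pi\Bigl(1-\frac{o+w}M\Bigr)=\int_0^w\psi\Bigl(1-\frac{o+z}M\Bigr)\frac{dz}{o+z},\tag{5}$$
with equality if $v$ is honest.

By Lemma 2.5, applied up to the deadline, honesty simultaneously minimizes $o$ and maximizes $M$. We always have $\sigma\le o$ and $o+w\le M\le W$, so the argument of $\psi$ stays in $[0,1-\sigma/W]$. Honesty therefore maximizes the integrand in (5) for every $z$. If $\varepsilon>0$ and a deviation lowers $M$, the inequality is strict.

Finally, under honest play we have $M=W$ and $o=o_v$. Since $\psi(y)\le1+\varepsilon y$, expression (5) is at most
$$(1+\varepsilon)\ln(1+w_v/o_v)-\varepsilon w_v/W,$$
with equality if $K=\infty$. Summing over $v$ and using $w_v\ge o_v\ln(1+w_v/o_v)$, the expected total is at most
$$1+(1+\varepsilon)\sum_v\frac{W-o_v}{W}\ln\Bigl(1+\frac{w_v}{o_v}\Bigr).$$
As in (4), this sum is an average over routes. Lemmas 2.6 and 2.7 with $f(y)=\ln(1+y)$ give the bound for random seeds. ∎

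### 2.6 Relaying That Depends on the Chain

In [1], a node may decide whether to relay after seeing the length of its chain. The Upstream scheme handles these strategies too.

**Proposition 2.8.** *Let the network be a forest directed away from the seeds. Suppose that each node chooses its clones, and the children to which it immediately relays, as an arbitrary function of the chain it receives.*

*In every realization, no deviation earns more than $1+\varepsilon$ times the honest reward in the Upstream scheme. In particular, honesty is exactly dominant for $\varepsilon=0$. For $\varepsilon>0$, there is an order of iterated elimination of weakly dominated strategies in which honesty survives and every surviving profile informs all nodes.*

*Proof.* Nothing that $v$ does affects its own awareness or the nodes outside its subtree. So $\theta$ and $J$ are the same in both runs. The honest reward (1) is at least $J$, and every deviation earns at most $(1+\varepsilon)J$.

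For the last claim, process the nodes from the leaves upward. At $v$, eliminate every strategy that withholds some chain which the ancestors of $v$ can deliver. By induction, the descendants of $v$ relay every chain they can receive. The relay decisions of the other nodes are thus unaffected by $v$, and the proof of Theorem 2.1 applies. Honesty is always at least as good as the eliminated strategy. It is strictly better when the ancestors, whose strategies are all still available, deliver the chain in question. ∎

## 3 Impossibility Results

Throughout this section we assume standard timing. We say that a scheme *supports honesty* on a network if the honest profile has finite expected payment and no node can gain by any unilateral deviation. This asks only for a Nash equilibrium.

### 3.1 No Scheme Pays Less

**Theorem 3.1.** *If a scheme supports honesty on every network, then on every network each node $v$ has honest expected reward at least $w_v/o_v$. In the model with a relay deadline, the same holds with $\ln(1+w_v/o_v)$ in place of $w_v/o_v$.*

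*Proof.* Under honest play, the distribution of the list depends only on the honest forest and the powers. We may therefore take the forest itself as the network and choose its latencies freely.

Fix $v$, write $w=w_v$ and $o=o_v$, and keep the forest outside the subtree of $v$ fixed. Let $V(a)$ be the honest expected reward of $v$ when its subtree is replaced by a single node of power $a$. In the original forest $v$ can withhold from all its children, so it earns at least $V(w)$. It remains to bound $V(w)$.

*With a deadline.* Replace the subtree by a path of $m$ nodes, each of power $w/m$. By withholding, the $j$-th of them becomes the first solver with probability $(w/m)/(o+jw/m)$. Its honest reward is at least this much.

A single node of power $w$ can imitate the whole path with clones. Hence
$$V(w)\ge\sum_{j=1}^m\frac{w/m}{o+jw/m},$$
and the right side tends to $\ln(1+w/o)$ as $m\to\infty$.

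*Without a deadline.* Give $v$ power $a$ and a single child of power $\delta$, attached by an edge of latency $\ell$. Let $U$ be the honest expected reward of $v$. Let $Y$ be this reward conditioned on the child solving first, and let $Z$ be this reward conditioned on the complementary event. None of these quantities depends on $\ell$.

Node $v$ can wait for the first solution to be published and only then relay. The first solver is then distributed as in the definition of $Z$. Independently, with probability $e^{-(o+a+\delta)\ell}$, no lucky moment occurs while the message travels. In that case the rest of the list has the honest distribution. So $U\ge e^{-(o+a+\delta)\ell}Z$ for all $\ell>0$, which gives $U\ge Z$.

Since $U$ is a convex combination of $Y$ and $Z$ with positive weights, we get $Y\ge U$. Node $v$ can also withhold forever, so $U\ge V(a)$. Therefore $Y\ge V(a)$.

Now let $v$ be a leaf of power $a+\delta$. It can create a clone as its child and mine only for the clone until the first solution is published. After that it devotes power $\delta$ to the clone and power $a$ to its original identity.

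Put $p(y)=y/(o+y)$. With probability $p(a+\delta)$, the clone solves first. The clone then earns at least 1, and the original identity earns $Y$ in expectation. Hence
$$V(a+\delta)\ge p(a+\delta)\bigl(1+V(a)\bigr).$$

Fix $0<a<w$, and apply this inequality $m$ times with $\delta=(w-a)/m$. Since $p$ is increasing, $V(w)\ge\sum_{j=1}^mp(a)^j$. Letting $m\to\infty$ gives $V(w)\ge a/o$. Letting $a\to w$ completes the proof. ∎

With $\varepsilon=0$ (and $K=\infty$), our two schemes meet these bounds for every node. Two examples show that the dependence on $\rho$ and $n$ in our payment bounds is necessary.

First, take a star whose center has power $\rho$ and whose many leaves have power 1. Two random seeds are almost always leaves, and the center then has $o_v=2$. It must be paid $\rho/2$, or $\ln(1+\rho/2)$ with a deadline.

Second, let $L_n$ consist of an isolated seed and a directed path of $n-1$ nodes that starts at another seed. All powers are 1. By withholding, the $j$-th node of the path earns at least $1/(j+1)$. So even a scheme designed only for $L_n$ pays at least $\ln n-1$ in expectation. This matches the worst-case payment $(1+o(1))\ln n$ of the Harmonic scheme.

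### 3.2 One Solution Is Not Enough

**Theorem 3.2.** *Let the network consist of $t\ge2$ disjoint directed paths of $h$ nodes each. Each path starts at a seed, and all powers are 1. If a scheme depends only on the first solution and supports honesty on this network, with or without a deadline, then its expected payment is at least*
$$\frac1h\exp\Bigl(\frac{h-1}{2t}\Bigr).$$

*Proof.* Here $n=th$. Fix one path. Let $r(i,j)$ be the expected reward of the $i$-th identity in an authorizing chain of length $j$ from its seed. Put
$$A_i=r(i,i),\qquad U_i=\sum_{j=i}^hr(i,j).$$
The honest utility of node $i$ is $U_i/n$, and $U_h=A_h\ge1$.

By withholding, node $i$ earns $A_i/(n-h+i)$. Therefore
$$U_i\ge \frac{n}{n-h+i}\,A_i.$$

A node $i<h$ can instead append one clone and use it both for mining and for relaying. Its utility is then
$$\frac1n\sum_{j=i+1}^{h+1}\bigl(r(i,j)+r(i+1,j)\bigr)\ge\frac{U_i-A_i+U_{i+1}}n .$$
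This is at most $U_i/n$, so $A_i\ge U_{i+1}$. Combining the two inequalities,
$$U_1\ge\prod_{j=1}^{h-1}\frac1{1-j/n}\ge\exp\Bigl(\frac{h-1}{2t}\Bigr).$$
Each of the $t$ seeds therefore earns at least $1/n$ times the right side. ∎

With a deadline, a second solution already removes this blowup when $t\ge4$. Use the rule of Section 2.2 with only two prizes, $c_1=c_2=1$. Then $\psi(y)=(1-y)(1+2y)$ is increasing on $[0,1/4]$, and every honest subtree holds at most a quarter of the power. By (5), honesty is a Nash equilibrium, and the payment never exceeds 2.

When one seed controls nearly the whole network, many solutions are needed.

**Proposition 3.3.** *Suppose that a scheme reads only the first $K$ solutions, never pays more than $B$ in total, and supports honesty on $L_n$, where $n\ge3$. Then $KB\ge n/3$.*

*Proof.* Let $u_j$ be the honest utility of the $j$-th node of the path. Let the first node insert a clone before relaying, while it still mines under its original identity. The mining positions on the path change from $\{1,\dots,n-1\}$ to $\{1,3,\dots,n\}$.

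Up to renaming identities, the two lists of $K$ solutions can be coupled so that they agree except with probability at most $K/n$. The deviator owns positions 1 and 2, so it earns at least $u_1+u_2-KB/n$. Hence $u_2\le KB/n$. Withholding shows that $u_2\ge1/3$. ∎

A logarithmic budget thus requires $K=\Omega(n/\log n)$ in the worst case. The Harmonic scheme uses $K=O(n\log n)$.

### 3.3 Arbitrary Reactions

Finally, we show why dominance in general graphs cannot be required against all strategies of the other nodes.

**Proposition 3.4.** *For every $n\ge3$ there is a network of $n$ nodes with equal powers such that, if honesty is a best response to arbitrary strategies of the other nodes, the honest expected payment is at least $(n-2)/3$.*

*Proof.* Take seeds $s,s'$ and nodes $v_1,\dots,v_{n-2}$. The edges are $s\to v_i$ and $v_i\to s'$ for every $i$, together with $s'\to s$. All latencies are 1, and $T_0=5$.

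Fix $i$. Let $s'$ send to $s$ only after it hears from $v_i$. Let $s$ initially relay only to $v_i$, and send its original chain to the remaining nodes only after it hears from $s'$. In all other respects, the nodes other than $v_i$ are honest.

If $v_i$ withholds, only three nodes are aware, and it earns at least $1/3$. If it is honest, every node mines on the same chain as in the honest profile. So the honest profile pays each $v_i$ at least $1/3$. ∎

## Appendix: On Implementing the Upstream Scheme

The scheme uses the signed chains of [1]. A solution is a block that commits to its miner's chain for the transaction. The first such block confirms the transaction, so confirmation is not delayed, and later blocks affect only the rewards. To apply the three rules, the ledger stores the longest common prefix of the chains seen so far, together with one bit recording whether they have all been equal.

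A node whose solution earns nothing may be indifferent about publishing it. To break the tie, one can give every published solution a small extra payment that decreases with its publication time and does not depend on its chain. Honesty maximizes this payment in every realization, so it remains surely dominant.

The total payment has a geometric tail but no fixed upper bound. The buyer can limit how long she is liable by giving the transaction an expiry time $T$, after which no solution counts. The proof of sure dominance goes through with $\theta$ replaced by $\min(\theta,T)$.
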